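\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tpw}[1]{\ensuremath{\textup{\textsf{tpw}}(#1)}}
\newcommand{\tw}[1]{\ensuremath{\textup{\textsf{tw}}(#1)}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\half}{\tfrac{1}{2}}

\renewcommand{\baselinestretch}{1.1}

\begin{document}

\title{Short Proofs for Tree-Partition-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C70}
\keywords{graph, tree-partition, tree-partition-width, tree-width}

\begin{abstract}
A \emph{tree-partition} divides the vertices of a graph into bags so that the quotient graph is a forest. Among graphs with tree-width $k\geq2$ and large maximum degree $\Delta$, the bag size needed in the worst case is known to be $\Theta(k\Delta)$. The upper bound goes back to a referee of Ding and Oporowski [\emph{J.\ Graph Theory}, 1995], and the lower bound is due to Wood [\emph{European J.\ Combin.}, 2009]. We give simpler proofs of both, with better constants. For the upper bound, each bag is found by one greedy pass through the vertices, and has size at most $4(k+1)\Delta$. For the lower bound, averaging along one path of the tree shows that certain chordal graphs need a bag of size at least $(\half-\epsilon)k\Delta$. The previous constants were $8$ and $\frac18$.
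\end{abstract}

\maketitle

\section{Introduction}

Consider a partition of the vertex set of a graph\footnote{Graphs are finite, simple and non-empty, and $\Delta(G)$ is the maximum degree of $G$. A set $C\subseteq V(G)$ is \emph{connected} if $G[C]$ is, and components are identified with their vertex sets. An edge \emph{leaves} $C$ if exactly one of its endpoints is in $C$; the other endpoint is then a \emph{neighbour} of $C$. We write $[n]:=\{1,\dots,n\}$.} $G$ into non-empty sets, called \emph{bags}. Form a graph $T$ on the bags by joining two of them whenever $G$ has an edge between them. When $T$ is a forest we call it a \emph{tree-partition} of $G$, and its \emph{width} is the size of a largest bag. The least possible width is the \emph{tree-partition-width} \tpw{G}. These notions are due to Seese~\cite{Seese} and Halin~\cite{Halin}.

How large can \tpw{G} be, given the tree-width\footnote{A graph is \emph{chordal} if it has no induced cycle of length at least $4$. We have $\tw{G}\leq k$ exactly when edges can be added to $G$ to give a chordal graph whose cliques have at most $k+1$ vertices.} \tw{G} and the maximum degree $\Delta(G)\geq1$? A referee of Ding and Oporowski~\cite{DO} showed that it is $O(\tw{G}\,\Delta(G))$, with leading constant $24$. Wood~\cite[Theorem~1]{Wood09} stated the sharper bound\footnote{The lemma from which \eqref{eq:Wood} is deduced in the arXiv version of \cite{Wood09} has leading constant $9+6\sqrt2$ rather than $\frac{35}{4}$, and the result is quoted with the larger constant in \cite{DKKW}. We prove \eqref{eq:Wood} as stated.}
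\begin{equation}
\label{eq:Wood}
\tpw{G}<\tfrac52\big(\tw{G}+1\big)\big(\tfrac72\,\Delta(G)-1\big).
\end{equation}
The best bound that we know of is $(\tw{G}+1)(8\Delta(G)-3)$, due to Distel, Kaul, Kaul and Wood~\cite{DKKW}. Both bounds follow from our first theorem.

\begin{theorem}
\label{thm:Upper}
If $G$ is a graph with $\Delta(G)\geq1$, then
$$\tpw{G}\leq4\big(\tw{G}+1\big)\,\Delta(G).$$
\end{theorem}

The proof is in Section~\ref{sec:Upper}. The closest earlier proof, and the simplest known to us, is that of \cite{DKKW}, which also controls the degree and order of the tree. It builds each bag from two lemmas about tree-decompositions. The first provides a separator that splits a prescribed set into many small pieces. The second enlarges this separator so that each remaining component has few neighbours in it. We need neither lemma. Instead, a single greedy rule limits the number of edges leaving each component, which is all that the induction requires, and a double count bounds the size of the bag.

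In the other direction, Wood~\cite[Theorem~2]{Wood09} showed that the product $\tw{G}\,\Delta(G)$ cannot be avoided. Given $\epsilon>0$, $k\geq3$ and sufficiently large $\Delta$, he constructed arbitrarily large chordal graphs $G$ with $\tw{G}\leq k$, $\Delta(G)\leq\Delta$ and $\tpw{G}\geq(\frac18-\epsilon)\,\tw{G}\,\Delta(G)$. Our second theorem contains this result.

\begin{theorem}
\label{thm:Lower}
Let $\epsilon>0$, and let $k\geq2$ and $\Delta\geq\max\{2k,k/\epsilon\}$ be integers. Then there are arbitrarily large chordal graphs $G$ with $\tw{G}=k$, $\Delta(G)=\Delta$ and
$$\tpw{G}>(\half-\epsilon)\,k\Delta.$$
\end{theorem}

The proof is in Section~\ref{sec:Lower}. We keep Wood's idea of attaching many triangles to the edges of disjoint paths. His analysis first makes the bags connected, then shows that the relevant tree is an interval graph and hence a caterpillar, orders its non-leaf bags, and treats stars separately. We replace all of this by the fact that a large tree of bounded degree has a long path. The same argument covers tree-width $2$, which has its own construction in \cite{Wood09}; see Section~\ref{sec:Two}.

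The only outside result used in our proofs is the classical theorem that a graph is chordal if and only if it has a \emph{perfect elimination ordering}, meaning a vertex ordering in which the later neighbours of each vertex form a clique~\cite{FG}.

\section{Upper Bound}
\label{sec:Upper}

Throughout this section, fix integers $k,\Delta\geq1$, let $G$ be any graph with $\tw{G}\leq k$ and $\Delta(G)\leq\Delta$, and put
$$m:=2(k+1)\Delta.$$
Tree-width enters only through its standard description by vertex orderings (see \cite{GKRSS}, for example). We include the proof for completeness.

\begin{lemma}
\label{lem:Order}
The vertices of $G$ can be named $1,\dots,n$ so that every connected set $C$ has at most $k$ neighbours greater than $\max C$.
\end{lemma}

\begin{proof}
Add edges to $G$ to obtain a chordal graph $H$ whose cliques have at most $k+1$ vertices, and use a perfect elimination ordering of $H$. Let $v:=\max C$, and let $u>v$ be a neighbour of $C$. A shortest $vu$-path in $H[C\cup\{u\}]$ has no internal vertex, since the least internal vertex could be skipped. So $u$ is one of the at most $k$ later neighbours of $v$ in $H$.
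\end{proof}

The next lemma produces one bag. Greedy marking of a similar kind, combined with closure under least common ancestors, is used to find protrusion decompositions; see Kim et al.~\cite{KLPRRSS}. Counting edges lets us do without the closure.

\begin{lemma}
\label{lem:Bag}
Every set $S\subseteq V(G)$ is contained in a set $X\subseteq V(G)$ with $|X|\leq2|S|$ such that at most $m$ edges of $G$ leave each component of $G-X$.
\end{lemma}

\begin{proof}
Name the vertices as in Lemma~\ref{lem:Order}. Start with $X:=S$, and apply the following step for $v=1,\dots,n$ in turn, skipping $v$ if it is already in $X$.
\begin{quote}
Let $C_v$ be the component of $G[\{1,\dots,v\}-X]$ containing $v$. If more than $m$ edges of $G$ leave $C_v$, then call $v$ \emph{heavy}, and add $v$ and all neighbours of $C_v$ to $X$.
\end{quote}
The neighbours of $C_v$ that are less than $v$ are already in $X$. So this step adds no vertex less than $v$, and by Lemma~\ref{lem:Order} it adds at most $k+1$ vertices.

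When the process ends, let $C$ be a component of $G-X$, and let $v:=\max C$. Since $v\notin X$, it was neither skipped nor heavy, and $X\cap[v]$ has not changed since step $v$ began. Hence $C=C_v$, and at most $m$ edges leave $C$.

It remains to bound $|X|$. If $v<u$ are both heavy, then $C_u$ is connected, contains the vertex $u\notin C_v$, and avoids the neighbours of $C_v$ (which are in $X$ after step $v$). Thus $C_u\cap C_v=\emptyset$. So if there are $h$ heavy vertices, then we have $h$ disjoint sets, each sending more than $m$ edges to $X$. Counting these edges at their endpoints in $X$ gives $hm\leq\Delta|X|$. Therefore
\[|X|\leq|S|+(k+1)h\leq|S|+\half|X|.\qedhere\]
\end{proof}

Theorem~\ref{thm:Upper} is the case $S=\emptyset$ of the following lemma. Prescribing a set that must lie in one bag is the idea of the referee of \cite{DO}, and the induction has the same form as in \cite{DKKW}.

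\begin{lemma}
\label{lem:Induction}
For every set $S$ of at most $m$ vertices, $G$ has a tree-partition of width at most $2m$ in which some bag contains $S$.
\end{lemma}

\begin{proof}
Use induction on $|V(G)|$. We may assume that $S\neq\emptyset$. Take $X$ from Lemma~\ref{lem:Bag}, so that $1\leq|X|\leq2m$. In each component $C$ of $G-X$ (if there are any), at most $m$ vertices have a neighbour in $X$. By induction, $G[C]$ has a tree-partition of width at most $2m$ with all these vertices in one bag. Take the bags of all these tree-partitions, together with $X$. The bag $X$ has at most one neighbour in each of the forests, so the result is a forest.
\end{proof}

\section{General Lower Bound}
\label{sec:Lower}

Theorem~\ref{thm:Lower} follows from a more precise statement.

\begin{lemma}
\label{lem:Lower}
For all integers $k\geq2$ and $\Delta\geq2k$, there are arbitrarily large chordal graphs $G$ with $\tw{G}=k$, $\Delta(G)=\Delta$ and $\tpw{G}\geq k(\floor{\Delta/2}-k+1)$.
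\end{lemma}

\begin{proof}
Let $s:=\floor{\Delta/2}-k$ and $w:=k(s+1)$, and take any $n\geq(w\Delta)^{w+2}$. Let $H$ be the graph on $[n]$ in which distinct $i$ and $j$ are adjacent when $|i-j|\leq k$. The residue classes modulo $k$ induce $k$ disjoint paths in $H$, called \emph{rows}. Any $k$ consecutive vertices form a clique that meets every row. Thus
\begin{equation}
\label{eq:Rows}
\text{each vertex of $H$ is equal or adjacent to a vertex of every row.}
\end{equation}

To obtain $G$ from $H$, give the two endpoints of each row edge $s$ new common neighbours. The maximum degree is now $2k+2s=2\floor{\Delta/2}$, attained at the vertex $k+1$. If $\Delta$ is odd, attach one new leaf to this vertex, so that $\Delta(G)=\Delta$. Listing the new vertices and then $1,\dots,n$ gives a perfect elimination ordering in which each vertex has at most $k$ later neighbours. Hence $G$ is chordal, and since $[k+1]$ is a clique, $\tw{G}=k$.

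Suppose that $G$ has a tree-partition $T$ of width at most $w-1$. Then $T$ is a tree, as $G$ is connected, and its maximum degree is less than $w\Delta$. Let $B_0$ be a bag meeting $H$. The bags within distance $w$ of $B_0$ contain fewer than $(w\Delta)^{w+2}\leq n$ vertices in total, so they miss a vertex of $H$. Hence $T$ has a path $B_0,B_1,\dots,B_{d+1}$ with $d\geq w$ whose two end bags both meet $H$.

Let $i\in[d-1]$. Deleting the edge $B_iB_{i+1}$ from $T$ separates $B_0$ and its neighbours from $B_{d+1}$ and its neighbours. By \eqref{eq:Rows}, every row meets both sides, so every row has an edge between $B_i$ and $B_{i+1}$. The $s$ new vertices attached to such an edge lie in $B_i\cup B_{i+1}$, because $T$ has no triangle.

Thus each of $B_1,\dots,B_d$ meets all $k$ rows, and together these bags contain the new vertices attached to $(d-1)k$ distinct row edges. Since $ks<w\leq d$,
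$$|B_1|+\dots+|B_d|\geq dk+(d-1)ks=dw-ks>d(w-1).$$
This is impossible when every bag has at most $w-1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
The graphs of Lemma~\ref{lem:Lower} satisfy $\tpw{G}>k(\half\Delta-k)$. This is at least $(\half-\epsilon)k\Delta$, since $k\leq\epsilon\Delta$.
\end{proof}

The count in Lemma~\ref{lem:Lower} is exact for these graphs. Cut $[n]$ into consecutive intervals of $k$ vertices, the last possibly shorter. Put the $s$ vertices attached to each row edge $\{i,i+k\}$ in the same bag as $i$, and give the leaf, if there is one, a bag of its own. The result is a tree-partition of width $k(s+1)$.

\section{Lower Bound for Tree-width $2$}
\label{sec:Two}

For odd $\Delta\geq11$, Wood~\cite[Theorem~3]{Wood09} found a chordal graph $G$ with $\tw{G}=2$, $\Delta(G)=\Delta$ and $\tpw{G}\geq\frac23(\Delta-1)$. Since $\Delta-3>\frac23(\Delta-1)$ in this range, the following result is stronger.

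\begin{theorem}
For every integer $\Delta\geq4$, some chordal graph $G$ with $\tw{G}=2$ and $\Delta(G)=\Delta$ satisfies $\tpw{G}\geq\Delta-3$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:Lower} with $k=2$, and note that $2(\floor{\Delta/2}-1)\geq\Delta-3$.
\end{proof}

\end{document}
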